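\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bS}{\overline{\mathfrak{S}}}
\newcommand{\bM}{\overline{\mathfrak{M}}}
\newcommand{\bT}{\overline{T}}
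\newcommand{\brho}{\overline{\rho}}
\newcommand{\br}{\overline{r}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}^{+}}
\newcommand{\BdR}{B_{\mathrm{dR}}^{+}}
\newcommand{\Wex}{W^{\mathrm{explicit}}}
\newcommand{\Wcr}{W^{\mathrm{cris}}}

\begin{document}

\title{A short proof of weight elimination in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of weight elimination for rank two unitary groups, a theorem of Wang for $p=2$ and of Gee--Liu--Savitt for $p>2$. One argument covers all primes and all ramification degrees, starting from the basic properties of Kisin modules.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime, let $F$ be an imaginary CM field, and let $\br:G_F\to\GL_2(\overline{\F}_p)$ be an irreducible representation which is modular for a definite unitary group of rank two. The weight part of Serre's conjecture, formulated in this setting in \cite{BLGG13} following \cite{BDJ10}, says that the weights of $\br$ form a set $\Wex(\br)$ which can be read off from the restrictions of $\br$ at the places above $p$. Weight elimination is the assertion that no other weight occurs. It reduces to a local inclusion $\Wcr(\brho)\subseteq\Wex(\brho)$, where $\brho$ is a mod $p$ representation of the Galois group of a $p$-adic field $K$, and $\Wcr(\brho)$ is defined by the existence of crystalline lifts.

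For $p>2$ this inclusion is due to Gee, Liu and Savitt \cite{GLS14,GLS15}. They use the monodromy operator to prove a structure theorem for integral Kisin modules, put the reductions in normal form, and control the Galois action with $(\varphi,\hat G)$-modules. Wang \cite{Wan17} treats $p=2$ by choosing a special uniformizer, redoing the estimate for the monodromy operator, and then going through both papers. For unramified $K$, the structure theorem has since been reproved by Gao--Liu \cite{GL24} with integral Sen theory, and by Bhatt--Gee--Kisin \cite{BGK26} with prismatic methods. The latter also prove weight elimination for semisimple $\brho$, for general unramified groups. For ramified $K$, the papers \cite{Bar20b,BS22} build on the structure theorem of \cite{GLS15}.

In this note we prove the following theorem without using any result of \cite{GLS14,GLS15,Wan17} or of these later works. The case $p=2$ is the main theorem of \cite{Wan17}.

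\begin{thm}[Theorem \ref{global}]
Let $F$ be an imaginary CM field and $F^+$ its maximal totally real subfield. Suppose that $[F^+:\Q]$ is even, and that $F/F^+$ is unramified at every finite place and split at every place above $p$. Let $\br:G_F\to\GL_2(\overline{\F}_p)$ be continuous and irreducible. Then every Serre weight in which $\br$ is modular, in the sense of \cite[Def.~2.1.9]{BLGG13}, belongs to $\Wex(\br)$.
\end{thm}

There are three simplifications. First, in place of the structure theorem we only need, for each embedding of the residue field, one vector mod $p$ whose Frobenius is sufficiently divisible. We find it by expanding the action of a single Galois element in a Taylor series. No monodromy operator appears and any uniformizer will do, so $p=2$ needs no special treatment. Second, we bound extension classes by computing the index of one operator, directly in the cohomology of $G_K$. This removes the normal forms and the combinatorics of maximal submodules, and only one boundary case has to be set aside. Third, the case analysis for irreducible $\brho$ is replaced by a comparison of two vectors.

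Several ideas are borrowed. The plan for reducible $\brho$ is that of \cite{GLS14,GLS15}: enlarge a rank one submodule as far as possible, and then count dimensions against the crystalline extensions. Lemma \ref{boundary} follows \cite{GLS12} and \cite[Lem.~9.4]{GLS14}. Part (2) of Lemma \ref{main} is a weak form of the structure theorem, close to Bartlett's strong divisibility \cite{Bar20a,Bar20b}. Part (3) is a known congruence (see \cite[Cor.~5.10]{GLS14} and \cite{Gao23}), which we prove directly. Reading a $G_K$-cocycle from an Artin--Schreier equation modulo the maximal ideal is an idea of Abrashkin \cite{Abr97}, applied to Serre weights for $p>2$ by Bartlett--Steinmetz \cite{BS22}.

Section 2 contains the main lemma, and with it all the integral $p$-adic Hodge theory. Section 3 defines the sets of weights and states the local theorem. Its reducible and irreducible cases are proved in Sections 4 and 5. Section 6 deduces the global theorem.

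\subsection{Notations}
Let $K/\Q_p$ be a finite extension with ramification degree $e$, residue field $k$ of order $q=p^f$, and inertia group $I_K\subset G_K$. Put $K_0=W(k)[1/p]$. Let $K'$ be the unramified quadratic extension of $K$, with residue field $k'$. Fix any uniformizer $\pi$, with minimal polynomial $E(u)$ over $K_0$, and compatible $p^n$th roots $\pi_n$ of $\pi$. Let $G_\infty\subset G_K$ be the subgroup fixing all the $\pi_n$.

Our coefficient field $E\subset\overline{\Q}_p$ is a sufficiently large finite extension of $\Q_p$ containing all conjugates of $K'$. It has integers $\cO$, uniformizer $\varpi$ and residue field $\F$, and a bar denotes reduction mod $\varpi$. Number the embeddings $\sigma_i:k\to\F$ by $i\in\Z/f$ so that $\sigma_i^p=\sigma_{i-1}$. For $\kappa:K\to E$, write $\kappa\mid i$ if $\kappa$ induces $\sigma_i$. Let $\omega:I_K\to k^\times$ give the action on $\pi^{1/(q-1)}$, and put $\omega_i=\sigma_i\circ\omega$. The corresponding characters for $K'$ are $\omega'_j$, $j\in\Z/2f$, numbered so that $\omega'_j\omega'_{j+f}=\omega_j$.

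The cyclotomic character $\varepsilon$ has labeled Hodge--Tate weights $\HT_\kappa(\varepsilon)=\{1\}$. By Lubin--Tate theory, any integers $(n_\kappa)$ are the weights of a crystalline character $G_K\to\cO^\times$, whose reduction on $I_K$ is $\prod_i\prod_{\kappa\mid i}\omega_i^{n_\kappa}$.

Let $C$ be the completion of $\overline K$ and $C^\flat$ its tilt. We use Fontaine's rings $\Ainf=W(\cO_{C^\flat})\subset\Acris\subset\Bcris\subset\BdR$ and the map $\theta:\BdR\to C$. Put $u=[(\pi_n)_n]$ and $\mu=[\epsilon]-1$, where $\epsilon=(\zeta_{p^n})_n$. Then $\fS=W(k)[[u]]\subset\Ainf$, and $E(u)$ generates $\Ainf\cap\ker\theta$. For $g\in G_K$ we have $g(u)\in[\epsilon]^{\Z_p}u$, so $g(u^m)-u^m\in u^m\mu\Ainf$.

Let $\cH\subset K_0[[u]]$ be the ring of series converging on the open unit disc. It is a subring of $\Bcris$. It contains $\lambda_0=\prod_{n\ge0}\varphi^n(E(u)/E(0))$, and $\varphi(\lambda_0)$ is a unit of $\Bcris$. The element $z=u-\pi$ is a uniformizer of $\BdR$, and the map $\cH\to K[[z]]\subset\BdR$ is Taylor expansion at $\pi$.

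Normalize the valuation $v$ of $C^\flat$ by $v(u)=1$, so that $v(\epsilon-1)=ep/(p-1)$. Put
\[
\bS=k[[u]]\otimes_{\F_p}\F=\prod_{i\in\Z/f}\F[[u]],\qquad \cC=C^\flat\otimes_{\F_p}\F,
\]
with $\varphi$ and $G_K$ acting $\F$-linearly on $\cC$. The ring $\cC$ is a product of copies of $C^\flat$, cyclically permuted by $\varphi$, and $\cC^{\varphi=1}=\F$. For $x\in\cC$, let $v(x)$ be the least valuation of a coordinate. We write $x\sim y$ if $x\in y\bS^\times$, and $u^s=(u^{s_i})_i$ for a tuple of integers $s$. A subscript $i$ on a module or an element denotes its $\sigma_i$-component. Thus $\varphi$ maps component $i-1$ to component $i$.

For an $\F$-representation $\bT$ of $G_\infty\cong G_{k((u))}$, let $M(\bT)=(k((u))^{\mathrm{sep}}\otimes_{\F_p}\bT)^{G_\infty}$ be its \'etale $\varphi$-module \cite{Fon90}. The functor $M$ is exact, $M(\bT)$ is free over $\bS[1/u]$, and any basis of it is a $\cC$-basis of $\cC\otimes_\F\bT$.

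\section{The main lemma}
In this section $T$ is a $G_K$-stable $\cO$-lattice of rank $n$ in a crystalline representation with Hodge--Tate weights $\le0$. Put $D=(B_{\mathrm{cris}}\otimes_{\Z_p}T)^{G_K}$ and $D_K=K\otimes_{K_0}D=\bigoplus_\kappa D_\kappa$. The jumps of the filtration on $D_\kappa$ are the negatives of the elements of $\HT_\kappa(T)$. We use Kisin's construction in the following form, which is valid for every $p$ and every $\pi$. See \cite[1.2.1, 1.2.6, 1.3.15, 2.1.5, 2.1.15]{Kis06}, and \cite[Rem.~4.5, Lem.~4.26]{BMS18} for (b).

\begin{thm}[Kisin]\label{kisin}
There is a $\varphi$-stable finite free $\fS$-submodule $\fM=\fM(T)$ of $(\Ainf\otimes_{\Z_p}T)^{G_\infty}$, functorial in $T$, with the following properties.
\begin{enumerate}
\item[(a)] A power of $E(u)$ kills $\fM/\fS\varphi(\fM)$, and the $p$-adic completion of $\fM[1/u]$ is the \'etale $\varphi$-module of $T|_{G_\infty}$.
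\item[(b)] The image under $\varphi$ of a basis of $\fM$ is a basis of $\Ainf[1/\mu]\otimes_{\Z_p}T$.
\item[(c)] The natural map $\cH\otimes_{K_0}D\to B_{\mathrm{cris}}\otimes_{\Z_p}T$ factors through an $\cH$-linear, $\varphi$-equivariant injection $\cH\otimes_{K_0}D\to\cH\otimes_\fS\fM$ with cokernel killed by a power of $\lambda_0$.
\item[(d)] Under this injection, $K[[z]]\otimes_\fS\fM=\sum_{j\ge0}z^{-j}K[[z]]\otimes_K\Fil^jD_K$.
\end{enumerate}
\end{thm}

By functoriality $\cO$ acts on $\fM$. Each $\fM_i$ has depth two over $\cO[[u]]$, so it is free, of rank $n$. By (a), $\bM=\fM/\varpi\fM$ is an $\bS$-lattice in $M(\bT)$. Put $\nu=1+e/(p-1)$.

\begin{lemma}[Main lemma]\label{main}
\leavevmode
\begin{enumerate}
\item The determinant of $\varphi:\bM_{i-1}\to\bM_i$ has valuation $-\sum_{\kappa\mid i}\sum_{j\in\HT_\kappa(T)}j$.
\item Suppose that $1\le r\le p$ and $-r\in\HT_\kappa(T)$ for some $\kappa\mid i$. Then there is an $x\in\bM_{i-1}\smallsetminus u\bM_{i-1}$ with $\varphi(x)\in u^r\bM_i$.
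\item In any basis of $\bM$, the matrix of any $g\in G_K$ on $\cC\otimes_\F\bT$ differs from the identity by a matrix with entries of valuation $\ge\nu$.
\end{enumerate}
\end{lemma}

The proof needs one fact about period rings (cf.\ \cite[\S3.2]{Liu13}).

\begin{lemma}\label{rings}
We have $\Bcris\cap\Ainf[1/u\mu]=\Ainf$.
\end{lemma}
\begin{proof}
It suffices to show that an $x\in\Ainf$ which is divisible by $\mu$, or by $u$, in $\Bcris$ is already so in $\Ainf$. In the first case $\theta(\varphi^m(x))=0$ for all $m\ge0$, so $x\in\mu\Ainf$ by \cite[Prop.~5.1.3]{Fon94}.

For the second case, $u\Ainf$ consists of the series $\sum[x_m]p^m$ with $v(x_m)\ge1$ for all $m$. So $\Ainf/u$ is $p$-torsion free and $p$-adically complete. The image of $E(u)$ in it is a multiple of $p$, and so has divided powers. Hence $\Ainf\to\Ainf/u$ extends to a ring map $\Bcris\to(\Ainf/u)[1/p]$. This map kills $x$, so $x\in u\Ainf$.
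\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
For a $\Z_p$-module $B$ write $\Mat(B)=B\otimes_{\Z_p}M_n(\cO)$. Lift a given basis of $\bM$ to a basis $\mathbf e$ of $\fM$ over $\fS\otimes_{\Z_p}\cO$, and let $\mathbf d$ be a basis of $D$ over $K_0\otimes_{\Q_p}E$. Write $\varphi(\mathbf e)=\mathbf e\Phi$ and $\mathbf d=\mathbf eZ$, with $Z\in\Mat(\cH)$. Then
\begin{equation}\label{Y}
\varphi(\mathbf d)=\varphi(\mathbf e)Y,\qquad Y=\varphi(Z).
\end{equation}
By (c), $Y$ is invertible in $\Mat(\Bcris)$.

\smallskip
\emph{Step 1: the Galois action.} By (b) we have $g(\varphi(\mathbf e))=\varphi(\mathbf e)C_g$ with $C_g\in\Mat(\Ainf[1/\mu])$. As $g$ fixes $\varphi(\mathbf d)$, equation \eqref{Y} gives $C_g=Yg(Y)^{-1}$. Now $Y=\sum Y_mu^{pm}$ is a series in $u^p$, so
\[
Y-g(Y)=u^p\mu\sum_{m\ge1}b_mY_mu^{p(m-1)}\qquad\text{with }b_m\in\Ainf.
\]
The last sum converges in $\Mat(\Bcris)$, because $u^{em}\in m!\Acris$ and $Y$ converges on the open unit disc. Thus $C_g-1\in\Mat(u^p\mu\Bcris)$, and Lemma \ref{rings} gives
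\begin{equation}\label{Cg}
C_g\in1+\Mat(u^p\mu\Ainf).
\end{equation}
Since $g(\mathbf e)=\mathbf e\varphi^{-1}(C_g)$, and $u\varphi^{-1}(\mu)$ has valuation $\nu$ mod $p$, this proves (3).

\smallskip
\emph{Step 2: Taylor coefficients.} Expand $P=Y\cdot Y(\pi)^{-1}=1+\sum_{m\ge1}P_mz^m$, with $P_m\in\Mat(K)$. We claim that
\begin{equation}\label{taylor}
P_m\in\Mat(\pi\cO_K)\qquad\text{for }1\le m\le p-1.
\end{equation}
Let $\cA=\Ainf[\pi]\subset\BdR$. We have $\cA=\Ainf+z\cA$ and $E(u)\in z\cA$. So $\cA\cap\ker\theta=z\cA$, and hence $\cA\cap z^m\BdR=z^m\cA$ for all $m\geq 0$.

Choose $g\in G_K$ with $g(\pi_1)\ne\pi_1$. Then $g(z)-z=g(u)-u\in u\mu\Ainf^\times$, and so $\eta=g(z)/z$ lies in $1+u\cA$. We have $g(P)-P=(C_g^{-1}-1)P$. Dividing by $g(z)-z$ and using \eqref{Cg}, we obtain
\begin{equation}\label{diff}
\sum_{l\ge1}(1+\eta+\dots+\eta^{l-1})P_lz^{l-1}\in\Mat(u^{p-1}\cA)\,P.
\end{equation}
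Let $1\le m\le p-1$, assume \eqref{taylor} for smaller indices, and put $N=\pi\cA+z^m\BdR$. Then $P\in\Mat(\cA+z^m\BdR)$ and $u^{p-1}=(\pi+z)^{p-1}\in N$. So the right side of \eqref{diff} is contained in $\Mat(N)$. The terms on the left with $l\ne m$ also sum to an element of $\Mat(N)$. Therefore the term $l=m$ has entries in $N\cap z^{m-1}\BdR=\pi z^{m-1}\cA+z^m\BdR$. Divide it by $z^{m-1}$ and apply $\theta$. Since $\theta(1+\dots+\eta^{m-1})\equiv m\pmod\pi$ is a unit, \eqref{taylor} follows. (For $p=2$ the whole induction is one application of $\theta$ to \eqref{diff}.)

\smallskip
\emph{Step 3: the filtration.} By \eqref{Y}, $\mathbf e\Phi P=\varphi(\mathbf d)Y(\pi)^{-1}$ is a basis of $D_K$. Fix $\kappa\mid i$ and pass to $\kappa$-components. Then $z=u-\kappa(\pi)$ and $\cO[[u]]=\cO[[z]]$, and $\mathbf e_i\Phi_iP_\kappa$ is a basis of $D_\kappa$. By (d), $\det\Phi_i$ vanishes at $\kappa(\pi)$ to order $-\sum_{j\in\HT_\kappa(T)}j$. By (a), it divides a power of $\prod_{\kappa\mid i}(u-\kappa(\pi))$ in $\cO[[u]]$. This proves (1).

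For (2), choose an element of $\Fil^rD_\kappa$ whose coordinate vector $y$ lies in $\cO^n\smallsetminus\varpi\cO^n$. By (d), $\Phi_iP_\kappa y$ is divisible by $z^r$ in $E[[z]]^n$. Let $Q$ be the sum of the terms of $P_\kappa$ of degree less than $r$. By \eqref{taylor}, $Q$ is integral and $Q\equiv1\pmod\varpi$. So $\Phi_iQy\in z^r\cO[[z]]^n$, and reducing gives $\overline\Phi_i\overline y\equiv0\pmod{u^r}$. Take $x=\overline{\mathbf e}_{i-1}\overline y$.
\end{proof}

\section{Serre weights}
A \emph{Serre weight} for $K$ is a tuple $a=(a_{i,1},a_{i,2})_{i\in\Z/f}$ of integers with $0\le a_{i,1}-a_{i,2}\le p-1$. It stands for the irreducible representation
\[
F_a=\bigotimes_i\bigl({\det}^{a_{i,2}}\otimes\Sym^{a_{i,1}-a_{i,2}}k^2\bigr)\otimes_{k,\sigma_i}\overline{\F}_p
\]
of $\GL_2(k)$. To obtain a \emph{lift} $\lambda$ of $a$, choose one $\kappa_i\mid i$ for each $i$, put $\lambda_{\kappa_i}=(a_{i,1},a_{i,2})$, and put $\lambda_\kappa=(0,0)$ for all other $\kappa$. A crystalline representation has \emph{Hodge type} $\lambda$ if its $\kappa$-labeled weights are $\{\lambda_{\kappa,1}+1,\lambda_{\kappa,2}\}$ for all $\kappa$.

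Let $\brho:G_K\to\GL_2(\overline{\F}_p)$ be continuous. The following sets are those of \cite[\S4]{BLGG13} and \cite[\S3]{Wan17}.

\begin{defn}
A Serre weight $a$ lies in $\Wcr(\brho)$ if $\brho$ has a crystalline lift whose Hodge type is a lift of $a$.
\end{defn}

\begin{defn}\label{explicit}
For reducible $\brho$, a Serre weight $a$ lies in $\Wex(\brho)$ if $\brho$ has an upper triangular crystalline lift whose Hodge type is a lift of $a$.

For irreducible $\brho$, it lies in $\Wex(\brho)$ if $\brho|_{I_K}\cong\xi\oplus\xi^q$ with
\[
\xi=\prod_{j\in J}(\omega'_j)^{a_{j,1}+1+\delta_j}\prod_{j\notin J}(\omega'_j)^{a_{j,2}+e-1-\delta_j}
\]
for some $J\subset\Z/2f$ mapping bijectively to $\Z/f$, and some integers $\delta_j\in[0,e-1]$ depending only on $j$ mod $f$.
\end{defn}

\begin{thm}\label{local}
For every $p$, $K$ and $\brho$, we have $\Wcr(\brho)\subseteq\Wex(\brho)$.
\end{thm}

For the proof, fix $a\in\Wcr(\brho)$ and a crystalline lift $\rho:G_K\to\GL_2(\cO)$ whose Hodge type $\lambda$ lifts $a$. Put
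\[
r_\kappa=\lambda_{\kappa,1}-\lambda_{\kappa,2}+1,\qquad r_i=r_{\kappa_i}\in[1,p],\qquad h_i=\sum_{\kappa\mid i}r_\kappa=r_i+e-1.
\]
A \emph{lattice of type $r$} is a $G_K$-stable $\cO$-lattice in a crystalline representation with weights $\{0,-r_\kappa\}$ for all $\kappa$. Let $T_\rho$ be the twist of $\rho$ by a crystalline character with weights $-\lambda_{\kappa,1}-1$. It has type $r$, and
\begin{equation}\label{twist}
\brho|_{I_K}\cong\bT_\rho|_{I_K}\otimes\prod_i\omega_i^{a_{i,1}+e}.
\end{equation}
The next two lemmas are used in both cases of the proof.

\begin{lemma}\label{triang}
Let $T$ have type $r$. Suppose that $\varphi:\bM_{i-1}\to\bM_i$ has matrix $\left(\begin{smallmatrix}A&y\\0&B\end{smallmatrix}\right)$ in some bases of its source and target. Then $v(A)+v(B)=h_i$. If $v(A)<r_i$, then $v(B)\ge r_i$ and $y+xA\equiv0\pmod{u^{r_i}}$ for some $x\in\F$. In all cases, one of $v(A)$, $v(B)$ lies in $[0,e-1]$.
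\end{lemma}
\begin{proof}
The first claim is Lemma \ref{main}(1). Let $(x,x')$ be the coordinates of the vector given by Lemma \ref{main}(2). As $r_i\le p$, we may replace them by their constant terms, which are not both zero. Then $xA+x'y\equiv x'B\equiv0\pmod{u^{r_i}}$. If $v(A)<r_i$, this forces $x'\ne0$, and we scale so that $x'=1$. The last claim holds because one of $v(A)$, $v(B)$ is at least $r_i$.
\end{proof}

For a character $\chi:G_K\to\F^\times$, we regard $M(\chi)$ as a subset of $\cC$. Any $\bS[1/u]$-generator $\alpha$ of it is a unit of $\cC$, and $\varphi(\alpha)\sim u^s\alpha$ for a unique tuple $s$. We call $s$ the \emph{exponent} of $\alpha$.

\begin{lemma}\label{rankone}
If $\alpha$ has exponent $s$, then $u^{-m}\alpha$ has exponent $(s_i-pm_{i-1}+m_i)_i$. Two generators $\alpha,\alpha'$ with the same exponent satisfy $\alpha\sim\alpha'$. Moreover $\chi|_{I_K}=\prod_i\omega_i^{-s_i}$.
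\end{lemma}
\begin{proof}
The first claim is immediate. The second follows, since $m_i=pm_{i-1}$ for all $i$ forces $m=0$. Put $N=\sum_{i=1}^fp^{f-i}s_i$. Then $\varphi^f(\alpha_0)$ is $u^N\alpha_0$ times a unit of $\F[[u]]$, so every coordinate of $\alpha_0$ has valuation $N/(q-1)$. Hence $g(\alpha_0)/\alpha_0\equiv\omega_0(g)^N$ modulo elements of positive valuation, for $g\in I_K$. If also $g\in G_\infty$, then $g(\alpha_0)/\alpha_0=\chi(g)^{-1}$. As $I_K\cap G_\infty$ surjects onto tame inertia, $\chi|_{I_K}=\omega_0^{-N}=\prod_i\omega_i^{-s_i}$.
\end{proof}

\section{The reducible case}
Suppose that $\bT_\rho$ is an extension of a character $\chi_2$ by a character $\chi_1$. Put $\chi=\chi_1/\chi_2$ and $h^0=\dim H^0(G_K,\chi)$. A \emph{marked lattice} is a lattice $T$ of type $r$ with a basis $\ell_1,\ell_2$ of $\bT$ such that
\[
g\ell_1=\chi_1(g)\ell_1,\qquad g\ell_2=\chi_2(g)\bigl(\ell_2+c_T(g)\ell_1\bigr).
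\]
Here $c_T$ is a cocycle, with class $[c_T]\in H^1(G_K,\chi)$. Fix a marking of $T_\rho$.

An \emph{admissible pair} consists of crystalline characters $\psi_1,\psi_2$ lifting $\chi_1,\chi_2$ such that $\psi_1\oplus\psi_2$ has type $r$. Put $\psi=\psi_1/\psi_2$. Let $H^1_f\subset H^1(G_K,\cO(\psi))$ consist of the classes which are crystalline after inverting $p$, and let $L(\psi)$ be its image in $H^1(G_K,\chi)$. Every element of $L(\psi)$ is the class of a marked lattice which is an extension of $\psi_2$ by $\psi_1$. Our task is to find an admissible pair with $[c_{T_\rho}]\in L(\psi)$.

\begin{lemma}\label{BK}
We have $\dim L(\psi)=|J|+h^0$, where $J=\{\kappa:\HT_\kappa(\psi_2)=\{-r_\kappa\}\}$.
\end{lemma}
\begin{proof}
The weights of $\psi$ are positive exactly on $J$. So $H^1_f$ has rank $|J|+\dim H^0(G_K,E(\psi))$ by \cite[Cor.~3.8.4]{BK90}. It contains all the $\varpi$-torsion of $H^1(G_K,\cO(\psi))$, which has dimension $h^0-\dim H^0(G_K,E(\psi))$. It is saturated, so $H^1_f/\varpi$ injects into $H^1(G_K,\chi)$.
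\end{proof}

We first dispose of the boundary case, in which every class lifts.

\begin{lemma}\label{boundary}
Suppose that $r_i=p$ for all $i$ and that $\chi_1$ is unramified. After enlarging $E$, any $c\in H^1(G_K,\chi)$ lies in $L(\psi)$ for some admissible pair.
\end{lemma}
\begin{proof}
There is an admissible pair with $\psi_1$ unramified: take $\psi_2=\psi_1^{-1}\det T_\rho$. We may twist $\psi_1$ by any unramified character with trivial reduction. For all these pairs $|J|=[K:\Q_p]$, so $L(\psi)$ has codimension $\dim H^2(G_K,\chi)$ by the Euler characteristic formula. We may therefore assume that $\chi=\overline\varepsilon$, and then $L(\psi)$ is a hyperplane.

The character $\zeta=\varepsilon\psi^{-1}$ has $1-p$ as a weight, so it is nontrivial. Write $\zeta=1+\varpi^n\eta$ with $\eta$ integral and $n\ge1$ maximal. Then $\overline\eta:G_K\to\F$ is a nonzero homomorphism. Also $\eta$ defines a torsion class in $H^1(G_K,\cO(\zeta))$, so its cup product with $H^1(G_K,\cO(\psi))$ vanishes in $H^2(G_K,\cO(\varepsilon))=\cO$. By Tate duality, $L(\psi)=\overline\eta^{\perp}$.

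Fix a Frobenius element $\phi\in G_K$, and twist so that $\zeta(\phi)=1$. Then $\overline\eta$ is linearly independent of the unramified homomorphism $\eta_0$ with $\eta_0(\phi)=1$. An unramified twist making $\zeta(\phi)=1+x\varpi^n$, with $x\in\cO$, replaces $\overline\eta$ by $\overline\eta+\overline x\eta_0$. A twist over $E(\sqrt\varpi)$ making $\zeta(\phi)=1+\sqrt\varpi$ replaces it by $\eta_0$. So every line in the plane $\F\overline\eta+\F\eta_0$ occurs, and one of them is orthogonal to $c$.
\end{proof}

From now on we exclude the case of Lemma \ref{boundary}. Let $T$ be a marked lattice. As the functor $M$ is exact, $\bM(T)$ has a basis
\[
e_1=\alpha\ell_1,\qquad e_2=\beta(\ell_2+w\ell_1),
\]
where $\alpha,\beta$ generate $M(\chi_1),M(\chi_2)$ and $w\in\cC$. Both $\alpha$ and $\beta$ are unique up to $\sim$. Let $s$ and $t$ be their exponents. Put $\gamma=\alpha/\beta$, and write $\partial_gx=\chi(g)g(x)-x$ for $x\in\cC$. In this basis, $\varphi$ and $g\in G_K$ have the matrices
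\begin{equation}\label{matrices}
\begin{pmatrix}\varphi(\alpha)/\alpha&(\varphi(w)-w)\varphi(\beta)/\alpha\\0&\varphi(\beta)/\beta\end{pmatrix},
\qquad
\begin{pmatrix}\xi_1&\xi_2\gamma^{-1}(c_T(g)+\partial_gw)\\0&\xi_2\end{pmatrix},
\end{equation}
where $\xi_1=\chi_1(g)g(\alpha)/\alpha$ and $\xi_2=\chi_2(g)g(\beta)/\beta$. In particular $s,t\ge0$.

Let $S=\{i:s_i<r_i\}$, and let $r^S$ be the tuple equal to $r_i$ on $S$ and to $0$ elsewhere. Lemma \ref{triang} gives $s+t=h$ and $t\ge r^S$. Define
\[
\Lambda=u^{r^S}\frac{\alpha}{\varphi(\beta)}\,\bS=u^{r^S-t}\gamma\,\bS,\qquad d(T)=|S|+\sum_i(t_i-r^S_i).
\]
Let $X(T)\subset H^1(G_K,\chi)$ be the subspace of classes of those cocycles $c$ for which some $x\in\cC$ satisfies
\begin{equation}\label{X}
\varphi(x)-x\in\Lambda\qquad\text{and}\qquad v(c(g)+\partial_gx)>0\ \text{ for all }g\in G_K.
\end{equation}
For a second marked lattice $T'$, with data $\alpha',\beta',\dots$, write $T\preceq T'$ if $\alpha\in\alpha'\bS$.

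\begin{prop}\label{bound}
For marked lattices $T$ and $T'$, we have:
\begin{enumerate}
\item $[c_T]\in X(T)$;
\item $\dim X(T)\le d(T)+h^0$;
\item $X(T)\subseteq X(T')$ whenever $T\preceq T'$.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that $v(\gamma)>-\nu$. We have $\varphi(\gamma)\sim u^{s-t}\gamma$ and $t_i-s_i\le p+e-1=(p-1)\nu$. So $pv(\gamma)\ge v(\gamma)-(p-1)\nu$, that is, $v(\gamma)\ge-\nu$. Suppose that some coordinate of $\gamma$ has valuation $-\nu$. The next coordinate, in component $i$ say, has valuation $-p\nu+t_i-s_i\le-\nu$, so equality holds there too. Going around the cycle, we get $s_i=0$ and $r_i=p$ for all $i$. By Lemma \ref{rankone}, this is the excluded case.

Now apply Lemma \ref{main}(3) to the second matrix in \eqref{matrices}. It shows that $c_T(g)+\partial_gw$ and $\partial_g\gamma=(\xi_1/\xi_2-1)\gamma$ have positive valuation. Since $v(g(y)-y)\ge\nu$ for $y\in\bS$, it follows that
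\begin{equation}\label{small}
v(\partial_gx)>0\qquad\text{for all }x\in\gamma\bS\text{ and }g\in G_K.
\end{equation}

(1) It remains to arrange that $\varphi(w)-w\in\Lambda$. Write the first matrix in \eqref{matrices} as $\left(\begin{smallmatrix}A&y\\0&B\end{smallmatrix}\right)$. We need $u^{r_i}\mid y_i$ for $i\in S$. Replacing $e_2$ by $e_2+xe_1$, with $x\in\prod_i\F$, changes $y_i$ to $y_i+x_{i-1}A_i-x_iB_i$. For $i\in S$, Lemma \ref{triang} says that $u^{r_i}$ divides $B_i$, and divides $y_i+x_{i-1}A_i$ for a suitable $x_{i-1}$.

(2) Let $\Lambda_0$ be the set of $\gamma y$ with $y\in\bS$ and $u\mid y_{i-1}$ for all $i\in S$. It has codimension $d(T)$ in $\Lambda$, and $\varphi(\Lambda_0)\subset\Lambda$ because $r_i\le p$. Consider
\[
\varphi-1:\Lambda_0\longrightarrow\Lambda.
\]
For large $N$ we have $\varphi(u^N\Lambda_0)\subset u^{N+1}\Lambda_0$, so $\varphi-1$ is bijective on $u^N\Lambda_0$. Dividing source and target by $u^N\Lambda_0$ leaves a map of finite-dimensional spaces with the same kernel and cokernel. So the cokernel has dimension $d(T)+\dim(\Lambda_0\cap\F)$. By \eqref{small}, $\Lambda_0\cap\F\subset H^0(G_K,\chi)$. Hence the cokernel has dimension at most $d(T)+h^0$.

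The pairs $(c,x)$ satisfying \eqref{X} form a vector space, which surjects onto $X(T)$ and maps to this cokernel by $(c,x)\mapsto\varphi(x)-x$. It suffices to show that $[c]=0$ whenever the image in the cokernel is zero. In that case $x=x'+x''$ with $x'\in\Lambda_0$ and $x''\in\F$. By \eqref{X} and \eqref{small}, the element $c(g)+\partial_gx''$ of $\F$ has positive valuation. So it vanishes, and $c$ is a coboundary.

(3) Write $\alpha'\sim u^{-m}\alpha$ with $m\ge0$. The generators $\alpha\beta$ and $\alpha'\beta'$ of $M(\chi_1\chi_2)$ both have exponent $h$, so $\beta'\sim u^m\beta$. It suffices to show that $\Lambda\subset\Lambda'$, which means
\[
r^{S'}_i\le r^S_i+m_i+pm_{i-1}\qquad\text{for all }i.
\]
If $m_{i-1}>0$, this holds because $r_i\le p$. If $m_{i-1}=0$, then $s'_i=s_i+m_i\ge s_i$, so $r^{S'}_i\le r^S_i$.
\end{proof}

\begin{thm}\label{reducible}
Theorem \ref{local} holds when $\brho$ is reducible.
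\end{thm}
\begin{proof}
Lemma \ref{boundary} settles the excluded case. Otherwise, note that replacing $\alpha$ by $u^{-m}\alpha$ lowers $\sum s_i$ by $(p-1)\sum m_i$, while $s\ge0$ for every marked lattice. So there is a marked lattice $T\succeq T_\rho$ for which $\alpha\bS$ is maximal. Let $s,t,S$ be its data.

Choose a set $J$ of embeddings as follows. For $i\in S$, take $\kappa_i$ and $t_i-r_i$ other embeddings $\kappa\mid i$. For $i\notin S$, take $t_i$ embeddings $\kappa\mid i$ other than $\kappa_i$. In both cases the number of other embeddings lies in $[0,e-1]$, so this is possible. We have $|J|=d(T)$ and $\sum_{\kappa\in J,\,\kappa\mid i}r_\kappa=t_i$.

Let $\psi_2$ be a crystalline character with weights $-r_\kappa$ on $J$ and $0$ elsewhere, and let $\psi_1$ be one with weights $0$ on $J$ and $-r_\kappa$ elsewhere. By Lemma \ref{rankone}, $\psi_1,\psi_2$ lift $\chi_1,\chi_2$ on inertia. After unramified twists they form an admissible pair. By Lemma \ref{main}(1), a generator of $\bM(\psi_1)$ has exponent $s$, so $\bM(\psi_1)=\alpha\bS$.

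Let $T'$ be a marked lattice which is an extension of $\psi_2$ by $\psi_1$. Functoriality gives $\alpha\ell_1\in\bM(T')$, that is, $T\preceq T'$. By maximality also $T'\preceq T$, so $[c_{T'}]\in X(T')=X(T)$. This shows that $L(\psi)\subseteq X(T)$. By Lemma \ref{BK} and Proposition \ref{bound}(2), the two spaces are equal. Therefore
\[
[c_{T_\rho}]\in X(T_\rho)\subseteq X(T)=L(\psi).
\]
Undoing the twist, we obtain an upper triangular crystalline lift of $\brho$ of Hodge type $\lambda$.
\end{proof}

\section{The irreducible case}
Over $K'$, an irreducible $\brho$ has two stable lines. We compare their positions in $\bM$.

\begin{thm}\label{irreducible}
Theorem \ref{local} holds when $\brho$ is irreducible.
\end{thm}
\begin{proof}
The representation $\bT_\rho$ is induced from a character $\chi$ of $G_{K'}$. On $I_K$ it is $\chi\oplus\chi^q$, and these two characters of $I_K$ are distinct. Let $\bM=\bM(T_\rho)$. The \'etale $\varphi$-module of $\bT_\rho$ over $K'$ contains the lattice $k'\otimes_k\bM=\bigoplus_{j\in\Z/2f}\bM_j$, in which each $\bM_i$ appears twice. Intersect this lattice with the \'etale $\varphi$-module of $\chi$. We obtain vectors $n_j\in\bM_j\smallsetminus u\bM_j$ and integers $s_j$, for $j\in\Z/2f$, with
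\[
\varphi(n_{j-1})\in u^{s_j}\F[[u]]^\times n_j,\qquad \chi|_{I_K}=\prod_j(\omega'_j)^{-s_j}.
\]
The second formula is Lemma \ref{rankone} for $K'$. By Lemma \ref{triang}, $0\le s_j\le h_j$, and one of $s_j$, $h_j-s_j$ lies in $[0,e-1]$.

As $\chi^q\ne\chi$ on $I_K$, the sequence $s$ does not have period $f$. Shift the numbering so that $s_0<s_f$. The vectors $n_j$ and $n_{j+f}$ lie in the same module. If they were proportional for one $j$, they would be so for all $j$, and $s$ would have period $f$. So $d_j=v(n_j\wedge n_{j+f})$ is finite, and $d_{j+f}=d_j$. Applying $\varphi$ to $n_{j-1}\wedge n_{j-1+f}$ and using Lemma \ref{main}(1), we find
\begin{equation}\label{wedge}
pd_{j-1}+h_j=s_j+s_{j+f}+d_j.
\end{equation}
Put $m_j=0$ for $0\le j<f$ and $m_j=d_j$ for $f\le j<2f$, and let $s'_j=s_j-pm_{j-1}+m_j$. Since $m_j+m_{j+f}=d_j$, equation \eqref{wedge} and Lemma \ref{rankone} give
\[
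s'_j+s'_{j+f}=h_j,\qquad\chi|_{I_K}=\prod_j(\omega'_j)^{-s'_j}.
\]

We claim that for each $0\le j<f$, one of $s'_j$, $s'_{j+f}$ lies in $[0,e-1]$. This is clear when $s'_j=s_j$. The only other case is $j=0$ with $d:=d_{-1}>0$, and then $s'_0=s_0-pd$. Here $n_{f-1}\equiv xn_{-1}\pmod{u^d}$ for a unit $x$. Applying $\varphi$, we get
\[
u^{s_f}n_f\equiv x'u^{s_0}n_0\pmod{u^{pd}}
\]
for a unit $x'$. As $s_0<s_f$, this forces $s_0\ge pd$. Hence $0\le s'_0\le h_0-p\le e-1$, which proves the claim.

So there is a set $J\subset\Z/2f$, mapping bijectively to $\Z/f$, with $s'_j\in[0,e-1]$ for $j\in J$. For $j\in J$ put $\delta_j=\delta_{j+f}=e-1-s'_j$. Then
\[
a_{j,1}+e-s'_j=a_{j,1}+1+\delta_j,\qquad a_{j,1}+e-s'_{j+f}=a_{j,2}+e-1-\delta_j.
\]
By \eqref{twist}, $\brho|_{I_K}$ has the form required in Definition \ref{explicit}.
\end{proof}

\section{Global results}
Let $F$ be as in the introduction. We recall the setting of \cite[\S2.1]{BLGG13}, whose definitions make sense for every $p$. Let $G/F^+$ be the rank two unitary group considered there. It splits over $F$, is quasi-split at the finite places, and is compact at the infinite places.

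A global Serre weight is a tuple $a=(a_w)_{w\mid p}$ of Serre weights for the fields $F_w$, with $a_{\sigma,1}+a_{\sigma c,2}=0$ for each embedding $\sigma$ of a residue field. It defines a representation $F_a$ of $G(\cO_{F^+,p})$. Write $S(U,W)$ for the space of algebraic modular forms on $G$ of level $U$ with values in $W$. Then $\br$ is \emph{modular of weight $a$} if $S(U,F_a)_{\mathfrak m}\ne0$ for some good, sufficiently small $U$. Here $\mathfrak m$ is the maximal ideal, in the Hecke algebra at almost all split places, given by the characteristic polynomials of Frobenius under $\br$. We use two properties of such a $U$: it is maximal at $p$, and the groups $U\cap g^{-1}G(F^+)g$ are trivial.

In \cite{BLGG13} the cyclotomic character has weight $-1$. We use the opposite sign, as \cite{Wan17} does, so we take the Galois representation of a Hecke eigensystem to be the dual of the one in \cite{BLGG13}. To pass between the conventions, dualize all Galois representations, including the fundamental characters.

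\begin{defn}
The set $\Wex(\br)$ consists of the global Serre weights $a$ with $a_w\in\Wex(\br|_{G_{F_w}})$ for all $w\mid p$.
\end{defn}

\begin{thm}\label{global}
Let $F$ be an imaginary CM field such that $[F^+:\Q]$ is even, and $F/F^+$ is unramified at every finite place and split at every place above $p$. If $\br:G_F\to\GL_2(\overline{\F}_p)$ is continuous, irreducible and modular of weight $a$, then $a\in\Wex(\br)$.
\end{thm}
\begin{proof}
The reduction to Theorem \ref{local} is that of \cite[Lem.~2.1.11]{BLGG13}. We include it because that paper assumes $p>2$ throughout. Choose lifts $\lambda_w$ of the $a_w$ with $\lambda_{\kappa,1}+\lambda_{\kappa c,2}=0$ for all $\kappa$. Let $W_\lambda$ be the corresponding $\overline{\Z}_p$-representation of $G(\cO_{F^+,p})$, a tensor product of twisted symmetric powers. Its reduction is $F_a$. Since the groups $U\cap g^{-1}G(F^+)g$ are trivial, $S(U,W)$ is functorially a finite direct sum of copies of $W$. So $S(U,W_\lambda)$ is finite free with reduction $S(U,F_a)$. Hence some eigenform in $S(U,W_\lambda)[1/p]$ has eigenvalues lifting $\mathfrak m$. It gives an automorphic representation of $G$ of weight $\lambda$, unramified above $p$.

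By \cite[Cor.~5.3]{Lab11}, this representation has a base change $\Pi$ to $\GL_2(\mathbb A_F)$ which is regular algebraic of weight $\lambda$, conjugate self-dual, and unramified above $p$. Moreover $\Pi$ is either cuspidal or an isobaric sum of two characters. The second case would make $\br$ reducible, by the Chebotarev density theorem. So $\Pi$ is cuspidal. By \cite[Thm.~3.2.3]{CH13}, it has an associated $p$-adic Galois representation, which is crystalline of Hodge type $\lambda_w$ at each $w\mid p$. Neither of these two theorems restricts $p$. By Chebotarev again, this representation lifts $\br$. Thus $a_w\in\Wcr(\br|_{G_{F_w}})$ for all $w\mid p$, and Theorem \ref{local} applies.
\end{proof}

\begin{remark}
The statement in \cite{Wan17} also assumes that $\br$ has split ramification, which we have not used. The converse of Theorem \ref{global} is proved in \cite{BLGG13} for $p>2$ under a Taylor--Wiles type hypothesis. It rests on automorphy lifting theorems, and we do not address it for $p=2$.
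\end{remark}

\end{document}
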